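\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\addtocounter{section}{-1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\mf}{\mathfrak}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\Kill}{\mathrm{Kill}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ev}{\mathrm{ev}}
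\newcommand{\reg}{\mathrm{reg}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\Zar}[1]{\overline{\overline{#1}}}

\begin{document}

\title[Arbitrary groups of isometries]
{Rigid geometric structures, arbitrary groups of isometries, and fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend An's general form of Gromov's centralizer theorem to every
group of isometries of a rigid $\A$-structure, including discrete
groups. The only obstruction to An's conclusion is an algebraic
factor of the orbit closure. In the presence of a finite invariant
measure this factor is almost everywhere isometric, and it is trivial
under An's hypotheses or under weak mixing. For analytic structures
we deduce a representation theorem for arbitrary groups. As
applications, we (1) determine exactly which Lie algebras act,
preserving a finite volume, on manifolds whose fundamental group is
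nilpotent of a given class, and (2) bound the entropy of an isometry
of a compact manifold in terms of the fundamental group, without
assuming an invariant volume.
\end{abstract}

\maketitle

\section{Notation and conventions}

Let $M$ be a connected $n$-dimensional manifold of class
$C^\varepsilon$, $\varepsilon\in\{\infty,\omega\}$, carrying a rigid
$C^\varepsilon$ structure $\sigma$ of algebraic type (an
$\A$-structure) \cite{Gr}. Its universal cover is $\pi:\tM\to M$, the
deck group is $\Gamma=\pi_1(M)$, and $\tx$ stands for a lift of $x$.
We write $\Iso(M)$ for the isometry group, $\Kill(M)$ for the Lie
algebra of Killing fields, and $\ev_x$ for evaluation at $x$. The
open dense set $M_\reg$ of regular points is recalled in Theorem
\ref{T:Gromov}. It is all of $M$ when $M$ is compact and analytic.

The Zariski closure of a real linear group $S$ is $\Zar{S}$. The
identity component of $S$ in the Hausdorff topology is $S_0$, and its
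Lie algebra is $\mf s$. A real algebraic group is \emph{discompact}
if it has no proper cocompact normal algebraic subgroup. Every real
algebraic group $H$ has a largest discompact algebraic subgroup
$R_d(H)$, which is normal and cocompact \cite{Sh}. It contains all
unipotent subgroups, all split tori, and all connected noncompact
simple subgroups of $H$.

The lower central series of a Lie algebra is $\mf a^1=\mf a$,
$\mf a^{j+1}=[\mf a,\mf a^j]$, and likewise for groups. \emph{Class at
most $c$} means $\mf a^{c+1}=0$. In particular, the virtually
nilpotent groups of class at most $0$ are the finite groups.

Suppose a group $G$ acts on $M$. A subset is \emph{$G$-saturated} if
membership of $x$ in it depends only on $\overline{Gx}$, and
\emph{constructible} if it is a finite union of locally closed sets.
The stabilizer of a measure $\mu$ is $G_\mu$. A finite invariant
measure $\mu$ is \emph{weakly mixing} if $\mu\times\mu$ is ergodic for
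the diagonal action.

\section{Introduction}

\subsection{Background}

Gromov \cite{Gr} proved that if a noncompact simple Lie group $G$
acts on a compact analytic manifold, preserving a volume and a rigid
analytic $\A$-structure, then the Killing fields on $\tM$ that
commute with $G$ span the tangent spaces of almost all orbits. He
deduced that $\Gamma$ has a linear representation whose Zariski
closure locally contains $G$. See \cite{Zi93,CQ} for detailed
accounts. An placed these centralizer and representation theorems
under the following general statement \cite[Thm.~1.2]{An}.

\begin{theoremA}
Let a connected Lie group $G$ act on $M$ by isometries. Let
$\cV\subset\Kill(M)$ be a $G$-invariant subspace, with representation
$\rho_\cV$. Let $\cW\subset\Kill(\tM)$ be a $\Gamma$-invariant
subspace which centralizes the Killing fields of the action, with
representation $\rho_\cW$. Let $\mu$ be a finite Borel measure on $M$.
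Assume that
\begin{equation}\label{E:An}
\Zar{\rho_\cV(G)}\ \text{ is discompact}\qquad\text{and}\qquad
\ker(\rho_\cV)\cdot G_\mu=G.
\end{equation}
Then the following hold at all points $x$ of a $G$-saturated
constructible subset of $M_\reg$ of full measure in $M_\reg$.
\begin{itemize}
\item[(A1)] Every point of some $G$-invariant open dense subset of
$\overline{Gx}$ is the image of $x$ under a local isometry which fixes
$\cV$ and acts on $\cW$ by an element of $\Zar{\rho_\cW(\Gamma)}$.
\item[(A2)] Every vector of $T_xGx$ is the value of a local Killing
field which centralizes $\cV$ and acts on $\cW$ by an element of the
Lie algebra of $\Zar{\rho_\cW(\Gamma)}$.
\end{itemize}
\end{theoremA}

When the action is faithful and $\cV$ contains its Killing fields,
\eqref{E:An} forces the radical of $G$ to be split solvable and
excludes compact simple factors. Discrete groups are not covered, and
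the resulting representation theorem is empty for abelian groups.

Other extensions of Gromov's theorems have similar restrictions.
Fisher and Zimmer \cite{FZ} treat lattices of higher rank, for which
superrigidity is available. Nevo and Zimmer \cite{NZ} treat simple
groups with a stationary measure, where a projective factor may
intervene. For Cartan geometries, Bader, Frances and Melnick
\cite{BFM} apply the discompact radical to arbitrary
measure-preserving subgroups, and Melnick \cite{Me} derives
centralizer and representation theorems from their work. The theorem
of \cite{BFM} concerns the adjoint representation and, as its authors
observe, gives no information about discrete isometry groups.

\subsection{The general theorem}

Let $G$ be \emph{any} subgroup of $\Iso(M)$. The lifts of its elements
to $\tM$ form a group $\widehat G$, in which $\Gamma$ is normal. Let
$\cU\subset\Kill(\tM)$ be \emph{any} $\widehat G$-invariant subspace,
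with representation $\rho:\widehat G\to\GL(\cU)$. Put
$$H=\Zar{\rho(\widehat G)},\qquad N=\Zar{\rho(\Gamma)}\lhd H,$$
and let $\mf d$ be the Lie algebra of $R_d(H)$.

A germ $\tilde\varphi$ of a local isometry of $\tM$ \emph{induces}
$A\in\GL(\cU)$ if $\tilde\varphi_*u=Au$, as germs, for all $u\in\cU$.
Let $\sA_H$ be the groupoid of germs $\varphi$ of local isometries of
$M$ whose lifts induce elements $A\in H$. A change of lift multiplies
$A$ on both sides by elements of $\rho(\Gamma)$. Hence the class
$[\varphi]=AN\in H/N$ is well defined, and it is multiplicative. The
germs of elements of $G$ belong to $\sA_H$. Let $\sA_N$ be the
subgroupoid of germs of trivial class. In the terminology of
\cite{An}, it is the Zariski hull of $\Gamma$ relative to $\cU$.
Finally, let
$$S_x=\{A\in H\mid AN=[\varphi]\text{ for some $\varphi\in\sA_H$ fixing $x$}\}.$$
This subgroup contains $N$, so $G$ acts on $H/S_x$.

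\begin{theorem}\label{T:main}
Let $G$ and $\cU$ be arbitrary.
\begin{itemize}
\item[(1)] For every $x\in M_\reg$, the $G$-invariant set
$O_x=\overline{Gx}\cap\sA_Hx$ is open and dense in $\overline{Gx}$. The
subgroup $S_x$ is closed, and there is a continuous $G$-equivariant
map
$$\Phi_x:O_x\to H/S_x,\qquad \Phi_x(x)=S_x,$$
whose fibers are exactly the intersections of $O_x$ with the
$\sA_N$-orbits.
\item[(2)] The set $M'=\{x\in M_\reg\mid R_d(H)_0\subset S_x\}$ is
$G$-saturated and constructible. We have $\mu(M_\reg\setminus M')=0$
for every finite Borel measure $\mu$ such that
$\rho(\widehat{G_\mu})$ is Zariski dense in $H$, and in particular for
every finite $G$-invariant measure. For $x\in M'$, the group $H$ acts
on $H/S_x$ through a compact group, and for each $P\in\mf d$ there is a
Killing germ $\xi$ at $\tx$ with
\begin{equation}\label{E:isotropy}
\xi(\tx)=0,\qquad \ad\xi|_\cU\in P+\mf n.
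\end{equation}
\item[(3)] If $G$ is a connected Lie group and $\overline{Gx}$ is a
compact minimal subset of $M_\reg$, then $O_x=\overline{Gx}$ and
$H/S_x$ is compact.
\end{itemize}
\end{theorem}

Part (1) involves no hypothesis on $G$ and no measure. When $Gx$ is
dense, it shows that $\sA_H$ has an open dense orbit. Parts (2) and
(3) identify the factor $H/S_x$ in the two usual dynamical situations.

\subsection{The centralizer and representation theorems}

The conclusion of Theorem A corresponds to the case in which $\Phi_x$
is constant.

\begin{corollary}\label{C:centralizer}
\begin{itemize}
\item[(1)] Theorem A follows from the case $\cU=\cV+\cW$ of Theorem
\ref{T:main}.
\item[(2)] Let $G$ be any group of isometries with a weakly mixing
finite invariant measure $\mu$. Then $O_x\subset\sA_Nx$ for
$\mu$-a.e.\ $x\in M_\reg$. If $G$ is a connected Lie group, then (A1)
and (A2) hold for $\mu$-a.e.\ $x\in M_\reg$, with no discompactness
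assumption.
\end{itemize}
\end{corollary}

\begin{remark}
The compact factor cannot be removed in general. Let $\SU(2)$ act on
itself, preserving a left-invariant parallelism, and let $\cU$ consist
of all Killing fields. Then $N$ and $S_x$ are trivial, $\Phi_x$ is the
double cover of $\mathrm{SO}(3)$, and the $\sA_N$-orbits have two
points.
\end{remark}

Now assume $\varepsilon=\omega$ and take $\cU=\mf k:=\Kill(\tM)$. The
adjoint action of $H$ on $\mf n$ defines a flat vector bundle
$$\cN=(\tM\times\mf n)/\Gamma$$
over $M$, on which $G$ acts. The next theorem says that all the
non-isometric behaviour of $G$ on the graded pieces of the tangent
bundle comes from this bundle.

\begin{theorem}\label{T:rep}
Let $\varepsilon=\omega$, $\cU=\mf k$, and let $G\subset\Iso(M)$ be any
subgroup. For $x\in M'$, the orbit $\Sigma=\sA_Hx$ is an embedded
$G$-invariant submanifold, and there are $G$-invariant subbundles
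$E_1\subset E_2\subset T\Sigma$ with the following properties.
\begin{itemize}
\item[(1)] $E_1$ and $T\Sigma/E_2$ carry $G$-invariant Riemannian
metrics. So does the normal bundle of $\Sigma$, unless $x$ lies in a
certain proper analytic subset of $M$.
\item[(2)] $E_2/E_1$ is a $G$-equivariant quotient of an invariant
subbundle of $\cN|_\Sigma$.
\end{itemize}
Moreover:
\begin{itemize}
\item[(3)] If $G$ preserves a finite measure of full support, then
every noncompact simple subalgebra of $\mf h$ either acts faithfully
on $\mf n$ or is isomorphic to a subalgebra of $\mf n$.
\end{itemize}
\end{theorem}

The lifted action of a connected group commutes with $\Gamma$. So for
connected simple $G$ the second alternative holds in (3), and we
recover Gromov's representation theorem.

\subsection{Applications}

An showed that a split solvable group acting faithfully with finite
invariant volume is abelian, at most $2$-step nilpotent, or nilpotent,
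if $\Gamma$ is respectively finite, virtually abelian, or virtually
nilpotent \cite[Thm.~1.5]{An}. We give a necessary and sufficient
condition, valid for all Lie algebras.

\begin{theorem}\label{T:nil}
For a real finite-dimensional Lie algebra $\mf g$ and an integer
$c\ge0$, the following are equivalent.
\begin{itemize}
\item[(1)] A connected Lie group with Lie algebra $\mf g$ acts locally
freely on a compact analytic manifold whose fundamental group is
nilpotent of class at most $c$, preserving an analytic connection and
an analytic volume form.
\item[(2)] A connected Lie group with Lie algebra $\mf g$ acts with
discrete kernel on a connected analytic manifold whose fundamental
group is virtually nilpotent of class at most $c$, preserving a rigid
analytic $\A$-structure and a finite measure of full support.
\item[(3)] $\mf g$ embeds in $\mf c\ltimes\mf u$, where $\mf u$ is
nilpotent of class at most $c+1$ and $C$ is a compact connected Lie
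group acting on $\mf u$ by automorphisms.
\end{itemize}
\end{theorem}

For instance, let $\mf g=\RR\ltimes\mathbb C$, where $1\in\RR$ acts by
multiplication by $1+\sqrt{-1}$. All split solvable subalgebras of
$\mf g$ are abelian, so the representation theorem of \cite{An} gives
no information. In $\mf c\ltimes\mf u$ all adjoint eigenvalues are
purely imaginary. Hence Theorem \ref{T:nil} excludes every virtually
nilpotent fundamental group.

The second application concerns a single isometry, and needs no
invariant volume.

\begin{theorem}\label{T:entropy}
Let $M$ be compact and analytic, $f\in\Iso(M)$, and $G=\langle f\rangle$.
\begin{itemize}
\item[(1)] For every ergodic invariant probability measure $\mu$, the
entropy $h_\mu(f)$ is at most the sum of the positive Lyapunov
exponents of $f$ on $\cN$.
\item[(2)] If $\htop(f)>0$, then the fundamental group of the mapping
torus of $f$ has exponential growth.
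\item[(3)] Suppose $\Gamma$ is nilpotent. Let
$\lambda_1,\dots,\lambda_m$ be the eigenvalues of $f_*$ on
$\bigoplus_j(\Gamma^j/\Gamma^{j+1})\otimes\RR$. Then
$$\htop(f)\le\sum_{l=1}^m\log^+|\lambda_l|,$$
and $\htop(f)>0$ if and only if the right side is positive.
\end{itemize}
\end{theorem}

Automorphisms of nilmanifolds attain the bound in (3).

\begin{remark}
Theorems \ref{T:rep}--\ref{T:entropy} are proved only for analytic
structures. We also do not decide whether $M'=M_\reg$ when $G$
preserves a finite volume, nor whether equality always holds in
Theorem \ref{T:entropy}(3).
\end{remark}

\subsection{The main idea in the proof}

Following Gromov and An, we add the jets of Killing fields to
$\sigma$ and study the Gauss map of the enlarged structure in an
algebraic quotient. An uses two spaces of Killing fields, one moved
only by $G$ and one moved only by $\Gamma$. We use a single space,
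moved by the whole group $\widehat G$, and divide only by the normal
subgroup $N$. The remaining action of $H/N$ is nontrivial even for many
discrete and abelian groups. As in \cite{BFM}, Borel density is then
applied to a discompact radical. This radical need not come from a
subgroup of $G$, but by \eqref{E:isotropy} it is realized modulo $N$ by
Killing fields vanishing at a point. The applications exploit these
fields.

\subsection{Organization of the paper}

Section \ref{S:review} lists the results on geometric structures that
we use. Section \ref{S:Borel} treats algebraic quotients. Theorem
\ref{T:main} is proved in Section \ref{S:proof}, Corollary
\ref{C:centralizer} and Theorem \ref{T:rep} in Section \ref{S:gen}, and
the two applications in Section \ref{S:app}.

\section{Review of geometric structures}\label{S:review}

Let $F^k(M)$ be the bundle of frames of order $k$, with structure
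group $\GL^k(n)$. The structure $\sigma$ is an equivariant map
$F^r(M)\to V$ into a real algebraic manifold. Its prolongations are
equivariant maps $\sigma^{k-r}:F^k(M)\to J_n^{k-r}(V)$, again into real
algebraic manifolds. We use the same symbols for their lifts to $\tM$.
For two frames $\beta,\beta'$ of order $k$, the jet
$\beta'\circ\beta^{-1}$ is an \emph{infinitesimal isometry of order
$k$} if $\sigma^{k-r}(\beta')=\sigma^{k-r}(\beta)$. A vector field
$\xi$ lifts to a vector field $\xi^{(k)}$ on the frame bundle, and
every tangent vector at $\beta$ has the form $\xi^{(k)}(\beta)$. Fix
$i\ge r$ such that $\sigma$ is $i$-rigid.

The following results are from \cite[Sects.~1.6, 1.7]{Gr}; see also
\cite{CQ} and \cite[Sect.~3]{An}.

\begin{theorem}[Gromov]\label{T:Gromov}
\begin{itemize}
\item[(1)] Germs of local isometries and of Killing fields are
determined by their $i$-jets. A Killing field on $M$ or $\tM$ is
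determined by its germ at any point.
\item[(2)] There are an integer $k>i$ and an open dense set $M_\reg$,
invariant under local isometries, with the following property. Each
$y\in M_\reg$ has a neighborhood $U_y$ such that every infinitesimal
isometry of order $k$ from $y$ to a point of $U_y$ is the jet of a
local isometry. If $M$ is compact and analytic, one can take
$M_\reg=M$.
\item[(3)] The germs of local isometries fixing $x$ form a Lie group.
Its Lie algebra consists of the Killing germs vanishing at $x$.
\item[(4)] Let $\varepsilon=\omega$. Then every Killing germ on $\tM$
extends to an element of $\mf k$. Given $\tx$, for all large $k$ and
all $\beta\in F^k(\tM)$ over $\tx$ we have
$$\ker d_\beta\sigma^{k-r}=\{\xi^{(k)}(\beta)\mid\xi\in\mf k\}.$$
\end{itemize}
\end{theorem}

\section{Borel density for algebraic quotients}\label{S:Borel}

We use the following standard facts (see \cite[Chs.~2, 3]{Zi84} and
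\cite[Sect.~6]{An}). For a regular action of a real algebraic group on
a real algebraic manifold, the orbits are locally closed embedded
submanifolds, and the quotient topology generates a standard Borel
structure on the orbit space. The image of a regular homomorphism is
an open subgroup of finite index in its Zariski closure. We also need
the following form of the Borel density theorem (\cite{Da},
\cite[Thm.~3.11]{Sh}).

\begin{theorem}\label{T:density}
Let a real algebraic group $H$ act regularly on a real algebraic
variety. A finite Borel measure which is invariant under a Zariski
dense subgroup of $H$ is carried by the fixed points of $R_d(H)$.
\end{theorem}

The next proposition is a variant of \cite[Thm.~1.8]{An}, with a
similar proof.

\begin{proposition}\label{P:quotient}
Let $Q$ and $H$ be real algebraic groups and $N\lhd H$ an algebraic
subgroup. Let $Q\times H$ act regularly on a real algebraic manifold
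$W$, and put $\Omega=W/(Q\times N)$.
\begin{itemize}
\item[(1)] For $z\in\Omega$, the stabilizer $H(z)$ is an open subgroup
of finite index in an algebraic subgroup of $H$. The orbit $Hz$ is
locally closed and homeomorphic to $H/H(z)$.
\item[(2)] If a finite Borel measure $\nu$ on $\Omega$ is invariant
under a Zariski dense subgroup of $H$, then $\nu$-a.e.\ point is fixed
by $R_d(H)_0$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Let $w_0\in W$ represent $z$, and let $T$ be its stabilizer in
$Q\times H$. Then $H(z)$ is the product of $N$ and the projection of
$T$ to $H$. So it is the image of a regular homomorphism
$N\rtimes T\to H$. The orbit $(Q\times H)w_0$ is locally closed, is
homeomorphic to $(Q\times H)/T$, and is the full preimage of $Hz$ under
the open map $W\to\Omega$. Both assertions about $Hz$ follow.

(2) The given subgroup contains a countable Zariski dense subgroup
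$\Delta$. Disintegrate $\nu$ along the map
$\Omega\to W/(Q\times H)$ of standard Borel spaces. By uniqueness of
the disintegration, almost every conditional measure is a
$\Delta$-invariant probability measure on an orbit $Hz\cong H/H(z)$.
Push it to $H/L$, where $L=\Zar{H(z)}$. By Theorem \ref{T:density}, the
normal subgroup $R_d(H)$ fixes a point of $H/L$, and hence lies in
$L$. Thus $R_d(H)_0\subset L_0\subset H(z)$. Being normal, $R_d(H)_0$
fixes every point of $Hz$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

Take $k$ as in Theorem \ref{T:Gromov}(2), and put $Q=\GL^k(n)$. For
$\beta\in F^k(\tM)$ and $u\in\cU$, let $\tau(\beta)u$ be the $i$-jet at
$0$ of $u$ read in the frame $\beta$. This makes sense because $k>i$.
By Theorem \ref{T:Gromov}(1), $\tau(\beta)$ is an injective linear map
from $\cU$ to the space $\mathrm{Vect}^i_0$ of $i$-jets of vector
fields at $0\in\RR^n$. Define
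$$w=(\sigma^{k-r},\tau):F^k(\tM)\longrightarrow
W=J_n^{k-r}(V)\times\mathrm{Hom}(\cU,\mathrm{Vect}^i_0).$$
The group $Q$ acts on both factors of $W$, and $w$ is
$Q$-equivariant. An element $A\in\GL(\cU)$ acts on the second factor by
composition with $A^{-1}$. Let $\tilde\varphi$ be a germ of local
isometry at the base point of $\beta$. Since Killing germs are
determined by their $i$-jets,
\begin{equation}\label{E:induce}
\tilde\varphi\text{ induces }A\quad\Longleftrightarrow\quad
w(j^k\tilde\varphi\circ\beta)=A\cdot w(\beta).
\end{equation}
In particular $w$ is $\widehat G$-equivariant, and descends to a
continuous $G$-equivariant Gauss map
$$\theta:M\to\Omega=W/(Q\times N).$$

\begin{lemma}\label{L:Gauss}
\begin{itemize}
\item[(1)] If $\varphi\in\sA_H$ sends $y$ to $z$, then
$\theta(z)=[\varphi]\theta(y)$.
\item[(2)] Let $y\in M_\reg$, $z\in U_y$, $A\in H$, and suppose
$\theta(z)=A\theta(y)$. Then some $\varphi\in\sA_H$ with
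$[\varphi]=AN$ sends $y$ to $z$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{E:induce}. For (2), there are frames
$\beta,\beta'$ over $\tilde y,\tilde z$ and an element $A'\in AN$ such
that $w(\beta')=A'\cdot w(\beta)$. Comparing first components, we see
that $\beta'\circ\beta^{-1}$ is an infinitesimal isometry of order $k$.
By Theorem \ref{T:Gromov}(2), it is the jet of a lift of a local
isometry $\varphi$ from $y$ to $z$. By \eqref{E:induce}, this lift
induces $A'$.
\end{proof}

Let $x\in M_\reg$. The lemma shows that
\begin{equation}\label{E:stab}
S_x=H(\theta(x)).
\end{equation}
Let $J_x$ be the group of germs in $\sA_H$ fixing $x$. We lift them to
germs fixing $\tx$. By \eqref{E:induce} and Theorem \ref{T:Gromov}, the
group $J_x$ is isomorphic to the stabilizer of $w(\beta)$ in
$Q\times H$, where $\beta$ lies over $\tx$. Hence it has finitely many
components. Its Lie algebra $\mf j_x$ consists of the Killing germs
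$\xi$ at $\tx$ with $\xi(\tx)=0$ and $\ad\xi|_\cU\in\mf h$. The group
$S_x$ is the product of $N$ and the image of $J_x$, so
\begin{equation}\label{E:sx}
\mf s_x=\mf n+\ad\mf j_x|_\cU.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:main}(1)]
The set $O_x$ is $G$-invariant and contains $Gx$, so it is dense in
$\overline{Gx}$. Let $y\in O_x$. Then $y\in M_\reg$ and
$H\theta(y)=H\theta(x)$. This orbit is open in its closure, and its
closure contains $\theta(\overline{Gx})$. Therefore every
$z\in\overline{Gx}$ close enough to $y$ satisfies
$\theta(z)\in H\theta(y)$ and $z\in U_y$. By Lemma \ref{L:Gauss}(2), such
a point lies in $O_x$. Thus $O_x$ is open in $\overline{Gx}$.

By \eqref{E:stab} and Proposition \ref{P:quotient}(1), $S_x$ is closed
and $H\theta(x)$ is homeomorphic to $H/S_x$. Let $\Phi_x$ be the
restriction of $\theta$ to $O_x$. It is continuous, equivariant, and
constant on $\sA_N$-orbits. Conversely, let $y,z\in O_x$ satisfy
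$\theta(y)=\theta(z)$. Choose $\varphi\in\sA_H$ from $y$ to $z$. Then
$[\varphi]$ fixes $\theta(y)$, so \eqref{E:stab} gives $\psi\in J_y$ with
$[\psi]=[\varphi]$. The germ $\varphi\psi^{-1}$ lies in $\sA_N$ and sends
$y$ to $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(2)]
For a frame $\beta$ over $\tx$, put
$$d(x)=\dim\,(\mf q+\mf n)\cdot w(\beta),\qquad
d'(x)=\dim\,(\mf q+\mf n+\mf d)\cdot w(\beta).$$
Since $\mf n$ and $\mf d$ are $H$-invariant, these are well-defined
$G$-invariant functions on $M$. They are lower semicontinuous. Hence
their level sets are locally closed, and their values at $x$ depend
only on $\overline{Gx}$. By \eqref{E:stab}, we have
$M'=\{d=d'\}\cap M_\reg$. So $M'$ is constructible and $G$-saturated.

The measure $\theta_*\mu$ is invariant under $\rho(\widehat{G_\mu})$.
Proposition \ref{P:quotient}(2) and \eqref{E:stab} therefore give
$\mu(M_\reg\setminus M')=0$. For $x\in M'$, the cocompact normal
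subgroup $R_d(H)_0$ acts trivially on $H/S_x$. Finally,
\eqref{E:isotropy} follows from $\mf d\subset\mf s_x$ and \eqref{E:sx}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(3)]
By (1) and minimality, $O_x=\overline{Gx}$. Let $B\subset G$ be the
solvable subgroup generated by the radical and by the Iwasawa subgroup
$AN$ of a Levi factor. The Zariski closure of $\rho(\widehat B)$, which
we call $H_B$, is cocompact in $H$. Indeed, $H_B$ contains
$\Zar{\rho(\Gamma)}$ and the Zariski closure of the image of the
radical, while the Levi factor has linear image, in which the Iwasawa
subgroup is cocompact.

The group $B$ preserves a probability measure on $\overline{Gx}$.
Applying (2) to $B$, we find $y\in\overline{Gx}$ with
$R_d(H_B)_0\subset S_y$. Thus $S_y$ is cocompact in $H$. It is conjugate
to $S_x$ because $\theta(y)\in H\theta(x)$.
\end{proof}

\section{Generalizations of Gromov's theorems}\label{S:gen}

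When $G$ is a connected Lie group, its universal cover $\widetilde G$
acts on $\tM$ and commutes with $\Gamma$. The group $\widehat G$ is
generated by these two actions.

\begin{proof}[Proof of Corollary \ref{C:centralizer}]
Suppose first that $x\in M_\reg$ satisfies
\begin{equation}\label{E:fixed}
\rho(\widehat G)\subset S_x.
\end{equation}
Then $\Phi_x$ is constant on $Gx$, hence on $O_x$. So
$O_x\subset\sA_Nx$.

Suppose in addition that $G$ is connected and $\cU=\cV+\cW$. The group
$N$ fixes $\cV$ pointwise and acts on $\cW$ through
$\Zar{\rho_\cW(\Gamma)}$. Thus (A1) holds. Let $X$ be a Killing field of
the action. By \eqref{E:fixed} and \eqref{E:sx}, there is
$\xi\in\mf j_x$ with $\ad(X-\xi)|_\cU\in\mf n$. Since $X-\xi$ and $X$
have the same value at $\tx$, (A2) holds. It remains to verify
\eqref{E:fixed} in each case.

(1) The group $\widetilde G$ acts trivially on $\cW$, so
$\Zar{\rho(\widetilde G)}\cong\Zar{\rho_\cV(G)}$. By \eqref{E:An}, we have
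$\rho(\widetilde G)\subset R_d(H)_0$ and
$\rho(\widehat{G_\mu})=\rho(\widehat G)$. Hence \eqref{E:fixed} holds on
$M'$, which has the required properties by Theorem \ref{T:main}(2).

(2) Since $\mu$ is ergodic, almost every $x\in M_\reg$ lies in $M'$ and
satisfies $\overline{Gx}=\operatorname{supp}\mu$. For such $x$, the set
$O_x$ is conull, and $H/S_x$ has an $H$-invariant metric. For every
$\delta>0$, the pairs of points of $O_x$ whose images are at distance
less than $\delta$ form an invariant set of positive measure. By weak
mixing this set is conull. Thus $\Phi_x$ is almost everywhere constant,
and so constant by continuity. Equivariance now gives \eqref{E:fixed}.
\end{proof}

From now on $\varepsilon=\omega$ and $\cU=\mf k$. Then
$H\subset\mathrm{Aut}(\mf k)$, and by Theorem \ref{T:Gromov}(4) all
Killing germs on $\tM$ come from $\mf k$. Let $\mf z$ be the center of
$\mf k$, and put
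$$\mf k_N=\{\xi\in\mf k\mid\ad\xi\in\mf n\},\qquad
\mf k_H=\{\xi\in\mf k\mid\ad\xi\in\mf h\}.$$
The subalgebras $\mf z\subset\mf k_N\subset\mf k_H$ are $H$-invariant,
and $\mf j_x=\mf k_H\cap\ker\ev_{\tx}$. We identify $T_{\tx}\tM$ with
$T_xM$.

\begin{lemma}\label{L:orbit}
Every orbit $\Sigma$ of $\sA_H$ is an embedded submanifold. Near
$x\in\Sigma$ it coincides with the local orbit of $\mf k_H$. In
particular $T_x\Sigma=\ev_{\tx}(\mf k_H)$.
\end{lemma}

\begin{proof}
Define $w$ as before, with $k$ so large that Theorem \ref{T:Gromov}(4)
applies at $\tx$. Fix $\beta$ over $\tx$, and let
$Y=(Q\times H)\cdot w(\beta)$.

Suppose $v\in T_\beta F^k(\tM)$ and $dw(v)$ is tangent to $Y$. After
subtracting a vertical vector from $v$, we may assume that
$dw(v)=P\cdot w(\beta)$ with $P\in\mf h$. The first component of this
vector is zero, so $v=\xi^{(k)}(\beta)$ for some $\xi\in\mf k$. The local
flow of $\xi$ induces $\exp(-t\ad\xi)$. By \eqref{E:induce} and the
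injectivity of $\tau(\beta)$, we get $\ad\xi=-P$. Thus $\xi\in\mf k_H$.
Conversely, $dw$ maps vertical vectors, and the vectors
$\xi^{(k)}(\beta)$ with $\xi\in\mf k_H$, into the tangent space of $Y$.

Choose a local section $s$ of the frame bundle through $\beta$, and
local equations for $Y$. Pull the equations back by $w\circ s$, and keep
a maximal subfamily whose differentials at $\tx$ are independent. By
the previous paragraph, this subfamily defines a submanifold $\Sigma'$
through $\tx$ with tangent space $\ev_{\tx}(\mf k_H)$. By
\eqref{E:induce}, $\Sigma'$ contains $\pi^{-1}(\Sigma)$ near $\tx$. On the
other hand, $\pi^{-1}(\Sigma)$ contains the local orbit of $\mf k_H$,
which has the same dimension as $\Sigma'$. So the three sets agree near
$\tx$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rep}]
For $y\in\Sigma$, let $E_1(y)=\ev_{\tilde y}(\mf z)$ and
$E_2(y)=\ev_{\tilde y}(\mf k_N)$. These spaces are invariant under
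$\sA_H$. They therefore have constant dimension, and form $G$-invariant
subbundles of $T\Sigma$.

(1) Consider one of the three bundles in question. It suffices to
find a $J_x$-invariant inner product on its fiber at $x$. Transporting
this inner product by $\sA_H$ gives a well-defined invariant metric,
which is smooth by Lemma \ref{L:orbit}.

The identity component of $J_x$ acts on $\mf k$ by inner automorphisms,
so it fixes $\mf z$ pointwise. Hence $J_x$ acts on $E_1(x)$ through a
finite group.

Next, \eqref{E:sx} shows that $\ad$ induces a $J_x$-equivariant
injection
$$T_x\Sigma/E_2(x)=\mf k_H/(\mf k_N+\mf j_x)\longrightarrow\mf h/\mf s_x.$$
Since $x\in M'$, the target is a quotient of $\mf h/\mf d$. The group
$H$ acts on $\mf h/\mf d$ through the compact group $H/R_d(H)$. This
gives the second inner product.

Finally, outside a proper analytic subset the spaces
$\ev_{\tilde y}(\mf k_H)$ have maximal dimension, and form a subbundle
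of the tangent bundle. Suppose $x$ is outside this subset. Each
$\xi\in\mf j_x$ is a section of this subbundle vanishing at $\tx$, so its
derivative at $\tx$ takes values in $T_x\Sigma$. Thus the identity
component of $J_x$ acts trivially on $T_xM/T_x\Sigma$, and $J_x$ acts
through a finite group.

(2) The $H$-invariant subspace $\ad\mf k_N\cong\mf k_N/\mf z$ of $\mf n$
defines an invariant subbundle of $\cN$. The formula
$(\tilde y,\ad\xi)\mapsto\xi(\tilde y)+E_1(y)$ maps its restriction to
$\Sigma$ equivariantly onto $E_2/E_1$.

(3) By Theorem \ref{T:main}(2), $M'$ is dense. Let $\mf a\subset\mf h$ be
a noncompact simple subalgebra that does not act faithfully on
$\mf n$. Then $[\mf a,\mf n]=0$, and also $\mf a\subset\mf d$. For
$x\in M'$, the subalgebra
$$\{(P,B)\in\mf a\oplus\mf n\mid P+B\in\ad\mf j_x\}$$
projects onto $\mf a$, by \eqref{E:isotropy}. By Levi's theorem it
contains the graph of a homomorphism $\mf a\to\mf n$. If this
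homomorphism is nonzero for some $x$, we are done.

Otherwise $\mf a\subset\ad\mf j_x$ for all $x\in M'$. Let $P_1,P_2\in\mf a$
and write $P_l=\ad\xi_l$. The field $[\xi_1,\xi_2]$ does not depend on the
choice of the $\xi_l$, which are unique modulo $\mf z$. It therefore
vanishes on the dense set $\pi^{-1}(M')$, and is zero. So $\mf a$ is
abelian, a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{T:nil} and \ref{T:entropy}}\label{S:app}

In Theorem \ref{T:nil}, (1) implies (2) because a connection is a rigid
$\A$-structure. The proof of the next implication uses the nilshadow
construction of Auslander and Green \cite{AG}.

\begin{proof}[Proof of Theorem \ref{T:nil}, (2)$\Rightarrow$(3)]
We regard $\mf g$ as a subalgebra of $\mf k$. The set $M'$ is dense. The
Lie algebra $\mf n$ annihilates $\mf g$, and $\mf n^{c+1}=0$.

Let $\mf g=\mf l\ltimes\mf r$ be a Levi decomposition, and let
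$\bar{\mf g}$ be the Lie algebra of $\Zar{\rho(\widetilde G)}$. Properties
of $\rho(\widetilde G)$ given by algebraic equations pass to its Zariski
closure. Thus $\bar{\mf g}$ commutes with $\mf n$, preserves $\mf g$,
annihilates $\mf z$, and maps $\mf r$ into $[\mf g,\mf r]$. By the
structure theory of algebraic groups,
$$\bar{\mf g}=(\ad\mf l\oplus\mf t)\ltimes\mf v,\qquad
\ad\mf r\subset\mf t\oplus\mf v.$$
Here $\mf v$ is the Lie algebra of the unipotent radical, and $\mf t$ is
that of a torus commuting with $\ad\mf l$. We note that
\begin{equation}\label{E:torus}
t\in\mf t,\ \ \eta\in\mf k,\ \ [t,\ad\eta]=0\quad\Longrightarrow\quad t\eta=0.
\end{equation}
Indeed, $t\eta\in\mf z$, so $t^2\eta=0$, and $t$ is semisimple. In
particular $\mf t$ annihilates $\mf l$.

Let $\mf t_s$ be the split part of $\mf t$. Let $\mf e$ be the sum of
$\mf v$, $\mf t_s$, and the noncompact simple ideals of $\ad\mf l$. It is
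a subalgebra of $\mf d$. We claim that
\begin{equation}\label{E:key}
X\in\mf g,\ \ \ad X\in\mf e^{c+1}\quad\Longrightarrow\quad\mf eX=0.
\end{equation}
Let $x\in M'$. Take $(c+1)$-fold brackets in \eqref{E:isotropy}. Since
$[\mf e,\mf n]=0$ and $\mf n^{c+1}=0$, we obtain
$\mf e^{c+1}\subset\ad\mf j_x$. So $X\in\xi+\mf z$ for some
$\xi\in\mf j_x$. Given $P\in\mf e$, choose $\xi'\in\mf j_x$ with
$\ad\xi'\in P+\mf n$. Then
$$PX=[\xi',X]=[\xi',\xi]$$
vanishes at $\tx$. As $M'$ is dense, $PX=0$. This proves
\eqref{E:key}.

If $\mf l'$ were a noncompact simple ideal of $\mf l$, then
$\ad\mf l'\subset\mf e^{c+1}$, and \eqref{E:key} would give
$[\mf l',\mf l']=0$. So $\mf l$ is compact. Next, suppose that
$t\in\mf t_s$ and $X\in\mf g$ satisfy $tX=\lambda X$ with $\lambda\ne0$.
Then $\ad X=\lambda^{-1}[t,\ad X]$ lies in $\mf v$ and, by iteration, in
$\mf e^{c+1}$. So $X=0$ by \eqref{E:key}. Hence $\mf t_s$ annihilates
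$\mf g$.

For $X\in\mf r$, write $\ad X=t(X)+v(X)$ with $t(X)\in\mf t$ and
$v(X)\in\mf v$. The linear map $t$ vanishes on $[\mf g,\mf r]$. Inside
$\mf t\ltimes\mf k$, define
$$u_X=X-t(X),\qquad\mf u=\{u_X\mid X\in\mf r\}.$$
We have $[\mf t\ltimes\mf g,\mf u]\subset[\mf g,\mf r]\subset\mf u$.
Consequently
$$\mf g\subset\mf t\ltimes\mf g=(\mf t\oplus\mf l)\ltimes\mf u.$$
Since $\mf l$ is compact and $\mf t_s$ acts trivially on
$\mf t\ltimes\mf g$, the action of $\mf c=\mf t\oplus\mf l$ on $\mf u$
integrates to a compact connected group with Lie algebra $\mf c$. It
remains to show that $\mf u^{c+2}=0$. Note that $u_X$ acts on $\mf k$ as
$v(X)\in\mf e$.

If $c\ge1$, then $\mf u^{c+1}\subset\mf g$ and
$\ad\mf u^{c+1}\subset\mf e^{c+1}$. So $[\mf u,\mf u^{c+1}]=0$ by
\eqref{E:key}.

If $c=0$, then $\mf n=0$. Let $x\in M'$, and choose $\xi_X\in\mf j_x$ with
$\ad\xi_X=v(X)$. The field $\eta_X=X-\xi_X$ satisfies $\ad\eta_X=t(X)$, so
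$\mf t$ annihilates it by \eqref{E:torus}. Hence
$u_X-\xi_X=\eta_X-t(X)$ is central in $\mf t\ltimes\mf k$. It follows that
the Killing field $[u_X,u_Y]=[\xi_X,\xi_Y]$ vanishes at $\tx$. As $M'$ is
dense, $[u_X,u_Y]=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:nil}, (3)$\Rightarrow$(1)]
Let $I$ be the augmentation ideal of the enveloping algebra
$U(\mf u)$. By Birkhoff's embedding theorem \cite{Bi}, left
multiplication gives a faithful representation of $\mf u$ on the
finite-dimensional space $U(\mf u)/I^{c+2}$. The group $C$ acts
compatibly. Splitting the filtration by powers of $I$ in a
$C$-invariant way, we write this space as
$V_0\oplus\dots\oplus V_{c+1}$, where $\mf u$ maps $V_j$ into
$\bigoplus_{l>j}V_l$. By adding summands on which $\mf u$ acts as zero, we
arrange that $C$ acts faithfully on $V_0$ and that $\dim V_j\ge3$ for
all $j$. Choose $C$-invariant inner products on the $V_j$, and
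orthonormal bases.

Let $B$ be the group of matrices $b$ such that $b-1$ maps each $V_j$
into $\bigoplus_{l>j}V_l$. Let $C'=\prod_j\mathrm{Spin}(V_j)$. Then
$\mf c\ltimes\mf u$ embeds in the Lie algebra of the simply connected
group $C'\ltimes B$. The integral matrices form a cocompact lattice
$\Lambda\subset B$. The subgroup
$Z=1+\mathrm{Hom}(V_0,V_{c+1})\cong\RR^m$ is central in $B$, it meets
$\Lambda$ in a lattice, and $B/Z$ has class at most $c$.

We now remove $Z\cap\Lambda$ from the fundamental group. Let $T$ be a
maximal torus of $\SU(2)^m$, and let $\chi:Z\to T$ be a surjective
homomorphism with kernel $Z\cap\Lambda$. Put
$$F=(C'\ltimes B)\times\SU(2)^m,\qquad
\Delta=\{(\lambda z,\chi(z))\mid\lambda\in\Lambda,\ z\in Z\},\qquad M=F/\Delta.$$
The subgroup $\Delta$ is the graph of a continuous homomorphism on the
closed subgroup $\Lambda Z$, so it is closed. It contains
$\Lambda\times1$, so $M$ is compact. Since $F$ is simply connected,
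$$\pi_1(M)\cong\Delta/\Delta_0\cong\Lambda/(Z\cap\Lambda),$$
which is nilpotent of class at most $c$.

Let $\mf t^\perp$ be the orthogonal complement of the Lie algebra of
$T$ in $\mf{su}(2)^m$. The subspace
$(\mf c'\ltimes\mf b)\oplus\mf t^\perp$ is an $\Ad(\Delta)$-invariant
complement of the Lie algebra of $\Delta$, and $\Delta$ acts on it with
determinant $1$. Thus $M$ is a reductive homogeneous space, and has an
invariant analytic connection and volume form. The normal subgroup
$C'\ltimes B$ of $F$ meets $\Delta$ in $\Lambda$, so it acts locally
freely. So does its connected subgroup with Lie algebra $\mf g$.
\end{proof}

For Theorem \ref{T:entropy} we use the formula of Ledrappier and Young
\cite{LY}. Let $\mu$ be an ergodic measure of a $C^2$ diffeomorphism $f$
of a compact manifold, with distinct positive exponents
$\chi_1>\dots>\chi_p$, and put $\chi_{p+1}=0$. Let $W^j(y)$ be the strong
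unstable manifold corresponding to the exponents $\ge\chi_j$. The
conditional measures of $\mu$ on these manifolds are exact dimensional,
with a constant dimension $\delta_j$, and
\begin{equation}\label{E:LY}
h_\mu(f)=\sum_{j=1}^p(\chi_j-\chi_{j+1})\delta_j.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:entropy}]
(1) Choose $x\in M'$ with $\overline{Gx}=\operatorname{supp}\mu$. The set
$O_x$ is invariant and open in the support, hence conull. So $\mu$ is
carried by the submanifold $\Sigma$ of Theorem \ref{T:rep}.

For $\mu$-a.e.\ $y$, the number $d_j=\dim(T_yW^j(y)\cap T_y\Sigma)$ is the
number of exponents of $f$ on $T\Sigma$ that are at least $\chi_j$,
counted with multiplicity. Near $y$, the intersection of $\Sigma$ with
the local manifold $W^j(y)$ lies in a submanifold of dimension $d_j$.
Therefore $\delta_j\le d_j$. By \eqref{E:LY}, $h_\mu(f)$ is at most the
sum of the positive exponents on $T\Sigma$.

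The exponents on $T\Sigma$ are those on $E_1$, $E_2/E_1$ and
$T\Sigma/E_2$, taken together. By Poincar\'e recurrence, they can be
computed from any measurable norms, along return times to a set on which
these norms are uniformly comparable with the original ones. Theorem
\ref{T:rep}(1) thus shows that the exponents on $E_1$ and $T\Sigma/E_2$
vanish. Theorem \ref{T:rep}(2) shows that those on $E_2/E_1$ occur among
the exponents on $\cN$, with at least the same multiplicity.

(2) The group $\rho(\widehat G)$ is a linear quotient of the fundamental
group of the mapping torus. Suppose the latter does not have
exponential growth. By the theorems of Tits, Milnor and Wolf (see
\cite{Ti}), $\rho(\widehat G)$ is virtually nilpotent. So $\mf h$ is
nilpotent. The group $H_0$ acts trivially on the graded pieces of the
filtration $\mf n\cap\mf h^j$, and $H/H_0$ is finite. Hence all exponents
on $\cN$ vanish. By (1) and the variational principle, $\htop(f)=0$.

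(3) Let $\hat f$ be a lift of $f$, and let $N_j=\Zar{\rho(\Gamma^j)}$.
These groups are normal in $H$, and $[N,N_j]\subset N_{j+1}$. So $\Gamma$
acts trivially on $\mf n_j/\mf n_{j+1}$. The exponents on the
corresponding graded piece of $\cN$ are therefore the logarithms of the
moduli of the eigenvalues of $\Ad\rho(\hat f)$ on $\mf n_j/\mf n_{j+1}$.

The commutative algebraic group $N_j/N_{j+1}$ is the product of a group
of multiplicative type and a vector group. By the rigidity of tori,
$H_0$ centralizes the first factor, so $\rho(\hat f)$ acts on its Lie
algebra with finite order. The second factor is spanned by the image of
$\Gamma^j$. It is thus an equivariant quotient of
$(\Gamma^j/\Gamma^{j+1})\otimes\RR$. The inequality now follows from (1)
and the variational principle.

Finally, each $(\Gamma^j/\Gamma^{j+1})\otimes\RR$ is an equivariant
quotient of a tensor power of $H_1(M;\RR)$. So if some $|\lambda_l|>1$,
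then the spectral radius of $f_*$ on $H_1(M;\RR)$ exceeds $1$. By
Manning's theorem \cite{Ma}, $\htop(f)$ is at least the logarithm of this
spectral radius, and is positive.
\end{proof}

\end{document}
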